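\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short, self-contained proof of the\\
  reformulated Lehmer conjecture for neighbor-swap graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verhoeff (2026) settled Lehmer's 1965 conjecture on multiset
permutations by showing that, outside two exceptional families, the
neighbor-swap graph on the non-stutter words has a Hamiltonian cycle.
His proof rests on a theorem of Stachowiak (1992), a spanning matching
tree of hypercubes, a separate construction for one infinite family,
and two listed cycles.  We prove the same theorem with none of these.
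If some color occurs only once, the cycle is built directly, by sliding
that color through the other letters.  Otherwise we split the words by
their first or last letters, take arbitrary Hamiltonian cycles in the
smaller instances, and join them.  The main tool is that the prism over
a neighbor-swap graph has Hamiltonian cycles through prescribed edges.
The proof quotes no earlier result and needs no computation.  In
particular, it also reproves Stachowiak's theorem on Hamiltonian cycles
for multisets.
\end{abstract}

\section{Introduction}

\subsection{Lehmer's permutation conjecture}

Fix a multiset of colors.  Its permutations are \emph{words}, and the
list $S$ of its multiplicities is their \emph{signature}.  In the
\emph{neighbor-swap graph} $G(S)$, two words are adjacent if they differ
by exchanging two neighboring letters.  This graph often has no
Hamiltonian path.  Lehmer \cite{lehmer} conjectured that it always has
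a path that reaches every missed word by a \emph{spur}, that is, by one
step out and one step back.

Verhoeff \cite{v17} proposed to use the spurs for the \emph{stutters},
the words of the form $aa\,bb\cdots yy$ or $aa\,bb\cdots yy\,z$.  This
reduces the conjecture to a Hamiltonicity problem for the graph $N(S)$
that remains when the stutters are deleted.  With two or more odd
multiplicities there are no stutters, and the problem had been solved
by Stachowiak \cite{stach}.  The other cases were completed in
\cite{v26}, with Stachowiak's theorem as an input.

\subsection{The result}

The \emph{arity} of a signature is its number of colors.  Call $S$
\emph{admissible} if its arity is at least $2$, it is not a binary
signature with an odd multiplicity, and it is not $(2k,1,1)$ in any
order.  We give a new proof of the main theorem of \cite{v26}.

\medskip
\noindent\textbf{Main theorem} (Theorem~\ref{thm:main}).
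\emph{For every admissible signature $S$, the graph $N(S)$ has a
Hamiltonian cycle.}
\medskip

\noindent
All numbers of odd multiplicities are treated here.  The references
serve only for attribution and for Remark~\ref{rem:lehmer}.

\subsection{The proof in outline}

In each case we cover $N(S)$ by disjoint cycles and splice them along
$4$-cycles.

Suppose first that a color $x$ is a \emph{singleton}, that is, it
occurs once.  Sliding $x$ through a word of the other colors traces a
path.  Neighboring paths run side by side almost everywhere, which
leaves ample room for splicing.  This case needs no induction, and it
is where the exception $(2k,1,1)$ appears.

Without singletons we use induction on the length, with the theorem
itself as the hypothesis.  The words that start with $aa$ form a
smaller instance.  The words that start with $ab$ or $ba$ form a
\emph{prism}: two copies of a neighbor-swap graph, joined by a perfect
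matching.  We know nothing about the cycles that the induction
supplies, but we do not need to.  A cycle has two edges at each word,
and at a suitable word at most one of the two is useless for splicing.
The cycle of the prism can then be chosen to fit the other one.  This
settles every arity except $3$, where deleting $aa$ may leave an
exceptional binary signature.  For three colors we split by the last
letters instead, and words of degree two force the required edges.

\subsection{Relation to prior work}

The closest work is \cite{v26}.  From it we take the partition of the
non-stutters into hypercubes, used here only in
Section~\ref{sec:single}, and the idea of a cycle through all edges of
one direction and one further edge.  The partition in
Lemma~\ref{lem:many} is that of the matching lemma in
\cite[\S4]{v26}.  Edges forced at words of degree two are used in
\cite[\S7]{v26}.  Splitting by one or two outer letters goes back to
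\cite{v17}, and splicing along parallel edges appears in
\cite{stach,v17,v26}.

Pruesse and Ruskey \cite{pr} proved that the prism over the graph of
linear extensions of any poset is Hamiltonian.  Lemma~\ref{lem:one} is
a version for multisets with a prescribed edge.  Its proof is an
induction of a kind that is familiar for permutations of a set; see,
for example, \cite{tchuente}.  Sliding one letter back and forth is the
method of Johnson and Trotter \cite{johnson,trotter}, and Stachowiak
\cite{stach} also works with fibers over words with fewer colors.  The
choice of disjoint splices in Section~\ref{sec:single} follows the
edge-coloring argument of Batagelj and Pisanski \cite{bp}.

The contribution of this article is the use of prisms as adjustable
connectors between arbitrary cycles, the rerouting that absorbs the
stutters in Section~\ref{sec:single}, and the resulting induction.
These replace the matching lemma, the three kinds of stitches, the
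shifted stutters, the grid for $(2j,2,1)$ and the two explicit cycles
of \cite{v26}, as well as its appeal to \cite{stach}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the notation and two ways to form
cycles, and Section~\ref{sec:prism} treats prisms.  The cases occupy
Sections~\ref{sec:single}--\ref{sec:three} and are combined in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words, dominoes, and stutters}

We write $k_a$ for the multiplicity of the color $a$ and $V(S)$ for the
set of words of signature $S$.  For a word $u$, the signature $S-u$ is
obtained by removing the letters of $u$; colors of multiplicity zero
are dropped.  Positions are numbered from~$1$.  The swap $s_j$
exchanges the letters in positions $j$ and $j+1$.  It gives an edge of
$G(S)$, an \emph{$s_j$-edge}, when these letters differ.  A word is
\emph{grouped} if the copies of each color are consecutive.

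The \emph{dominoes} are the pairs of positions $(1,2),(3,4),\dots$; an
odd length leaves one letter over.  The \emph{content} of a domino is
the unordered pair of its letters.  A domino is a \emph{double} if they
are equal and \emph{mixed} otherwise.  A \emph{stutter} is a word with
no mixed domino, and $N(S)$ is the subgraph of $G(S)$ induced by the
other words.  We use two immediate facts without comment.  If $S$ has
two or more odd multiplicities, then $N(S)=G(S)$.  If $S$ has arity at
least $3$ and at most one singleton, then $S$ is admissible.

\subsection{Links and zigzags}

Disjoint edges $vv'$ and $ww'$ are \emph{parallel} if $vw$ and $v'w'$
are edges too.  For example, let $g$ be an $s_j$-edge and let
$|i-j|\ge2$.  If the letters in positions $i$ and $i+1$ differ, then
$g$ is parallel to $s_i(g)$.  A \emph{link} between two disjoint cycles
is a pair of parallel edges, one on each.  To \emph{splice} the link is
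to replace $vv',ww'$ by $vw,v'w'$, which turns the two cycles into one.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that a family of disjoint cycles is connected by a set of
links, no two of which share an edge.  Then some cycle passes through
exactly the vertices of the family and contains all its edges that
belong to no link.
\end{lemma}

\begin{proof}
Choose links that form a spanning tree on the family, and splice them
one by one.  At its turn, each link still has both its edges, and they
lie on different cycles.
\end{proof}

\begin{lemma}[Zigzag]\label{lem:zigzag}
Let $\pi_1,\dots,\pi_{2r}$ be disjoint paths, each with at least one
edge.  Suppose that, for every $i$ modulo $2r$, the first vertices of
$\pi_i$ and $\pi_{i+1}$ are adjacent, and so are their last vertices.
Then some cycle on the vertices of the paths contains all the paths and
any one prescribed connecting edge.
\end{lemma}

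\begin{proof}
Traverse the paths in order, in alternating directions.  The two
choices of direction for $\pi_1$ give two cycles, and every connecting
edge is on at least one of them.
\end{proof}

By induction on the dimension, Lemma~\ref{lem:zigzag} gives the familiar
fact that a hypercube of dimension at least $2$ is Hamiltonian.

\section{Two tools: prisms with prescribed edges}\label{sec:prism}

The \emph{prism} $P(T)$ has the vertices $(\varepsilon,w)$, with
\emph{level} $\varepsilon\in\{0,1\}$ and $w\in V(T)$.  Each level is a
copy of $G(T)$, whose edges are the \emph{level edges}.  The
\emph{rung} at $w$ joins $(0,w)$ to $(1,w)$.  Swaps act on the word and
keep the level, so a swap that changes $w$ takes the rung at $w$ to a
parallel rung.

\begin{lemma}[One edge]\label{lem:one}
Let $T$ have arity at least $2$.  Let $e$ be a level edge of $P(T)$, or
the rung at a grouped word.  Then $P(T)$ has a Hamiltonian cycle
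through $e$.
\end{lemma}

\begin{proof}
We use induction on the length.  If $T=(k,1)$, then $G(T)$ is a path
whose ends are the grouped words.  So $P(T)$ is a ladder, and its
boundary is the required cycle.  Otherwise $T-a$ has arity at least $2$
for every color $a$.  The induction hypothesis then applies to the
\emph{part} $P_a\cong P(T-a)$, formed by the vertices whose word starts
with $a$.

\emph{Extension.}  Let $C$ be a cycle whose vertex set is a union of
parts, including $P_a$ but not $P_b$.  Choose a level $\varepsilon$ and
a word $t$ such that $at$ is a grouped word of $T-b$.  Of the two edges
of $C$ at $(\varepsilon,abt)$, neither is an $s_1$-edge, and at most one
is an $s_2$-edge.  So one of them, $g$, is a rung or an $s_j$-edge with
$j\ge3$.  It is parallel to the edge $s_1(g)$ at
$(\varepsilon,b\,at)$.  Since $at$ is grouped, $P_b$ has a Hamiltonian
cycle through $s_1(g)$, and we splice it into $C$.  Call this
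\emph{adding $P_b$ from $P_a$}.  The only edge that $C$ loses is $g$,
which has an end on level $\varepsilon$ with a word starting in $ab$.

\emph{Start.}  If $e$ lies in a part $P_a$, take a Hamiltonian cycle of
$P_a$ through $e$.  Otherwise $e$ joins two vertices
$(\varepsilon,abt)$ and $(\varepsilon,bat)$.  If $t$ contains two
colors, let $g$ be an edge at $(\varepsilon,abt)$ that swaps inside
$t$.  If not, then $bt$ and $at$ are grouped, and we let $g$ be the rung
at $abt$.  Take Hamiltonian cycles of $P_a$ through $g$ and of $P_b$
through $s_1(g)$.  Splicing them gives a cycle through $e$.

\emph{Completion.}  If $e$ is a level edge, add the remaining parts
from $P_a$, always using the level that does not contain $e$.  Now let
$e$ be the rung at a grouped word, with first letter $a$ and second
letter $b$.  Add every remaining part other than $P_b$ from $P_a$; this
preserves $e$.  If $b=a$ we are done.  If $b\ne a$, then $a$ is a
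singleton.  As $T\ne(k,1)$, there is a third color $c$, and we add
$P_b$ from $P_c$.
\end{proof}

\begin{lemma}[Several edges]\label{lem:many}
Let $T$ have arity at least $4$.  Let $F$ be a set of level edges of
$P(T)$, each an $s_j$-edge with $j\ge3$.  Suppose that their first
dominoes are mixed and have pairwise different contents.  Then $P(T)$
has a Hamiltonian cycle that contains $F$.
\end{lemma}

\begin{proof}
Partition the vertices into sets $D_{cd}$ according to the content
$\{c,d\}$ of the first domino.

Let $c\ne d$.  Each level of $D_{cd}$ is a copy of $P(T-cd)$, with the
$s_1$-edges in the role of its rungs.  At most one edge of $F$ lies in
$D_{cd}$.  By Lemma~\ref{lem:one}, $P(T-cd)$ has a Hamiltonian cycle
through the corresponding edge, and its length is even.  List the rungs
of $P(T)$ in $D_{cd}$ in the order of this cycle, and apply
Lemma~\ref{lem:zigzag} to them.  This gives a Hamiltonian cycle of
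$D_{cd}$ that contains all these rungs and the edge of $F$, if there is
one.  For distinct colors $c,d,d'$, the rungs at $cd\,d't$ and
$cd'\,dt$, for any $t\in V(T-cdd')$, link the cycles of $D_{cd}$ and
$D_{cd'}$.  These links connect all the sets with mixed content.

For a color $c$ with $k_c\ge2$, choose a grouped word $dt$ of $T-cc$
with $d\ne c$.  By Lemma~\ref{lem:one}, $D_{cc}\cong P(T-cc)$ has a
Hamiltonian cycle through the rung at $cc\,dt$.  That rung and the rung
at $cd\,ct$ link $D_{cc}$ to $D_{cd}$.

Each link consists of the rungs at some $w$ and $s_2(w)$, so different
links share no edge.  The links use only rungs, and
Lemma~\ref{lem:glue} gives a Hamiltonian cycle that contains $F$.
\end{proof}

\section{The singleton case: some multiplicity is one}\label{sec:single}

\begin{theorem}\label{thm:single}
If $S$ is admissible and has a singleton, then $N(S)$ has a Hamiltonian
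cycle.
\end{theorem}

Let $x$ be a singleton, let $T=S-x$, and let $m$ be the length of $T$.
Admissibility says that $T$ has arity at least $2$ and is not $(2k,1)$.

\begin{lemma}\label{lem:conn}
The graph $N(T)$ is connected.
\end{lemma}

\begin{proof}
By sorting, $G(T)$ is connected.  The neighbors of a stutter $w$ have
the form $s_j(w)$ with $j$ even, and they are not stutters.  Two
different ones, $s_i(w)$ and $s_j(w)$, are both adjacent to the
non-stutter $s_is_j(w)$.  So a path between non-stutters can be led
around every stutter.
\end{proof}

For $w\in V(T)$ and $0\le i\le m$, let $w[i]$ be the word $w$ with $x$
inserted after its first $i$ letters.  The path $w[0],\dots,w[m]$ is
the \emph{track} of $w$, and $E_i(w)$ denotes its edge from $w[i-1]$ to
$w[i]$.  The tracks partition $V(S)$.  The word $w[i]$ is a stutter
exactly when $w$ is a stutter and $i=m$ is even.  If $w'=s_j(w)\ne w$,
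then
\begin{equation}\label{eq:track}
  w[i]\text{ is adjacent to }w'[i]\qquad\text{for every }i\ne j.
\end{equation}
In particular, $E_i(w)$ and $E_i(w')$ are parallel for
$i\notin\{j,j+1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
\emph{Step 1: one cycle for each cube.}  The swaps $s_j$ with $j$ odd
flip dominoes.  They partition the non-stutters of $T$ into
\emph{cubes}: hypercubes with one coordinate for each mixed domino.
The swaps with $j$ even change the content of a domino, so they lead
out of the cube.  A cube is a single edge or has a Hamiltonian cycle of
even length.  Thus \eqref{eq:track}, for $i=0$ and $i=m$, lets us apply
Lemma~\ref{lem:zigzag} to the tracks of its words.  For each cube we
obtain one cycle that contains all these tracks.

\emph{Step 2: the tracks of the stutters.}  Let $w$ be a stutter of
$T$.  Its doubles use at least two colors, since $T$ has arity at least
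$2$ and is not $(2k,1)$.  So we can write
\[
  w=a^h\,aabb\,u,\qquad
  q=s_{h+2}(w)=a^h\,abab\,u,\qquad
  r=s_{h+3}(q)=a^h\,abba\,u,
\]
with $a\ne b$ and $h\ge0$ even.  Call $q$ and $r$ the \emph{first} and
\emph{second helper} of $w$.  They lie in the same cube.  Each of them
determines $w$, so different stutters have different helpers.  Change
the cycle of this cube as follows; all new edges exist by
\eqref{eq:track}.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Between $q[h]$ and $q[h+3]$, pass through
  $w[h],w[h+1],w[h+2],w[h+3]$ instead of $q[h+1],q[h+2]$.
\item Insert the freed pair $q[h+1],q[h+2]$ between $r[h+1]$ and
  $r[h+2]$.
\item For every odd $i\le m$ other than $h+1$ and $h+3$, insert
  $w[i-1],w[i]$ between $q[i-1]$ and $q[i]$.
\end{enumerate}
The cycle gains exactly the non-stutters on the track of $w$.  The only
track edges that it loses are
\begin{equation}\label{eq:lost}
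  E_i(q)\ \text{ for odd } i,\qquad\text{and}\qquad E_{h+2}(r).
\end{equation}
Do this for every stutter of $T$.  The cycles of the cubes now
partition the vertices of $N(S)$.

\emph{Step 3: links.}  For even $j\le m-1$, put $f(j)=j+2$ if
$j\le m-2$, and $f(j)=1$ if $j=m-1$.  The map $f$ is injective, and
$f(j)\notin\{j,j+1\}$.  Call an $s_j$-edge $vv'$ of $N(T)$ with $j$
even \emph{usable}, unless $j=m-1$ and one of $v,v'$ is a first helper.
To each usable edge assign the parallel pair
\[
  E_{f(j)}(v),\quad E_{f(j)}(v').
\]
Neither edge was lost in \eqref{eq:lost}.  At a first helper, $f(j)$ is
even.  At a second helper $r$, the equation $f(j)=h+2$ would mean
$j=h$, but $r$ starts with $a^{h+1}$ and has no $s_h$-edge.  So these
pairs are links, and they share no edge because $f$ is injective.

It remains to see that the usable edges connect the cubes.  By
Lemma~\ref{lem:conn}, it is enough to replace each unusable edge by a
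usable one between the same cubes.  An unusable edge is an
$s_{m-1}$-edge at some $q=a^h\,abab\,u$, with $m$ odd.  Then
$m\ge h+5$, so both its ends start with $a^h\,aba$.  Apply $s_{h+1}$ to
both.  The result is an $s_{m-1}$-edge between the same cubes, whose
ends start with $a^h\,baa$ and hence are not first helpers.
Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\section{No singleton: two colors, or at least four}\label{sec:domino}

In this section and the next, $S$ is admissible, of length $n$, and all
its multiplicities are at least $2$.  We assume the induction
hypothesis:
\begin{equation}\label{eq:H}
  N(S')\text{ is Hamiltonian for every admissible }S'
  \text{ of length less than }n. \tag{H}
\end{equation}
The first domino splits the vertices of $N(S)$ into the \emph{blocks}
\[
  L_a=aa\cdot N(S-aa),\qquad
  B_{ab}=B_{ba}=\{ab,ba\}\cdot V(S-ab)\quad(a\ne b).
\]
The block $B_{ab}$ is a copy of the prism $P(S-ab)$, with $ab$ and $ba$
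as its levels.

\begin{proposition}[Two colors]\label{prop:two}
If $S$ has arity $2$, then \eqref{eq:H} implies that $N(S)$ is
Hamiltonian.
\end{proposition}

\begin{proof}
Both multiplicities $k_a,k_b$ are even.  Take a Hamiltonian cycle of
$B_{ab}$, by Lemma~\ref{lem:one}.  If $k_a=2$, then $L_a$ is empty.
Otherwise $L_a$ has a Hamiltonian cycle by \eqref{eq:H}, and we consider
\[
  v=aa\,b\,a^{k_a-2}\,b^{k_b-1}\in L_a,\qquad
  s_2(v)=ab\,a^{k_a-1}\,b^{k_b-1}\in B_{ab}.
\]
Each of these words has only two possible edges in its block, so both
are on the cycle of that block.  They include the two $s_{k_a+1}$-edges,
which form a link since $k_a+1\ge5$.  Treat $L_b$ in the same way.  Its
link uses the other level of $B_{ab}$, so Lemma~\ref{lem:glue} applies.
\end{proof}

\begin{proposition}[At least four colors]\label{prop:four}
If $S$ has arity at least $4$, then \eqref{eq:H} implies that $N(S)$ is
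Hamiltonian.
\end{proposition}

\begin{proof}
Each $S-aa$ has arity at least $3$ and at most one singleton.  So each
$L_a$ has a Hamiltonian cycle; fix any one.  For every ordered pair
$a\ne b$, choose a third color $c$ and a word of the form $aa\,bc\,ct$.
This word lies in $L_a$ and has no $s_4$-edge.  At most one of the two
cycle edges at it is an $s_3$-edge, so one of them, $g_{ab}$, is an
$s_j$-edge with $j\ge5$.  It is parallel to $s_2(g_{ab})$, a level edge
of $B_{ab}$ whose words start with $ab\,ac$.

The second dominoes of $s_2(g_{ab})$ and $s_2(g_{ba})$ are mixed.
Their contents differ, since only the first contains $a$.  By
Lemma~\ref{lem:many} for $T=S-ab$, the block $B_{ab}$ has a Hamiltonian
cycle through both edges.  Thus every $B_{ab}$ is linked to $L_a$ and
to $L_b$.  The edges $g_{ab}$ are distinct, since the words of $g_{ab}$
start with $aab$.  Apply Lemma~\ref{lem:glue}.
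\end{proof}

\section{No singleton: three colors}\label{sec:three}

With three colors, some links are present whichever cycles are chosen.

\begin{lemma}[Forced links]\label{lem:forced}
Let $x,y,z$ be distinct colors, let $t=z^ix^jy^l$ with $i,j,l\ge1$, and
let $u$ be a word.  Let $C$ and $C'$ be disjoint cycles through
$t\,yz\,u$ and $t\,zy\,u$, respectively.  Suppose that all words of $C$
end in $zu$ and all words of $C'$ end in $yu$.  Then $C$ and $C'$ have a
link whose edges contain these two words and swap inside $t$.
\end{lemma}

\begin{proof}
Exactly two swaps apply to $t$.  They are the only swaps that apply to
$ty$, so $C$ uses both at $t\,yz\,u$.  Only one further swap applies to
$tz$, so $C'$ uses at least one of the two at $t\,zy\,u$.
\end{proof}

\begin{proposition}[Three colors]\label{prop:three}
If $S$ has arity $3$, then \eqref{eq:H} implies that $N(S)$ is
Hamiltonian.
\end{proposition}

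\begin{proof}
\emph{Case 1: the number of odd multiplicities is not two.}  A word
$wz$ of $S$ is then a stutter if and only if $w$ is.  Indeed, if $w$ is
a stutter and $wz$ is not, then $wz$ has exactly one mixed domino and
even length, hence two odd multiplicities.  So $N(S)$ splits into the
three blocks $N(S-z)\cdot z$.  Each $S-z$ has three colors and at most
one singleton, so each block has a Hamiltonian cycle.

Fix a color $y$, of odd multiplicity if there is one.  Let $z$ be
either of the other colors, let $x$ be the third, and put
$t=z^{k_z-1}x^{k_x}y^{k_y-1}$.  The words $t\,yz$ and $t\,zy$ are not
stutters: either $k_z$ is even and $t$ has a mixed domino, or all three
multiplicities are odd.  Lemma~\ref{lem:forced}, with $u$ empty, links
the blocks of $z$ and $y$.  In the block of $y$ this link uses words
ending in $zy$, so the two links share no edge.  Apply
Lemma~\ref{lem:glue}.

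\emph{Case 2: $k_a$ is even, and $k_b,k_c\ge3$ are odd.}  There are no
stutters.  Write $A_u=V(S-u)\cdot u$, and split $V(S)$ into
\[
  A_a,\quad A_{ab},\quad A_{bb},\quad A_{ac},\quad A_{cc},\quad
  \text{and}\quad B=A_{bc}\cup A_{cb}\cong P(S-bc).
\]
For each of the first five blocks, $S-u$ has three colors, at most one
singleton, and at least two odd multiplicities.  So these blocks have
Hamiltonian cycles by \eqref{eq:H}.  Lemma~\ref{lem:forced}, with
$(x,y,z)=(c,a,b)$, gives two links:
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item between $A_{ab}$ and $A_a$, at $t\,ab$ and $t\,ba$, where
  $t=b^{k_b-1}c^{k_c}a^{k_a-1}$;
\item between $A_{bb}$ and $A_{ab}$, at $t\,abb$ and $t\,bab$, where
  $t=b^{k_b-2}c^{k_c}a^{k_a-1}$.
\end{enumerate}
Exchanging $b$ and $c$ gives two more links, which attach $A_{ac}$ and
$A_{cc}$.  Finally take any word $t\,cbb$.  One of the two edges at it
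on the cycle of $A_{bb}$ swaps inside $t$.  This edge is parallel to a
level edge of $B$ at $t\,bcb$, and by Lemma~\ref{lem:one} we may choose
a Hamiltonian cycle of $B$ through that edge.  This is the fifth link.

The suffixes show that no edge is used twice.  In $A_a$ the two link
edges have words ending in $ba$ and in $ca$.  In $A_{bb}$ they have
words ending in $abb$ and in $cbb$.  In $A_{ab}$ the edge of (1)
contains a word ending in $aab$, while both words of the edge of (2)
end in $bab$; the same holds in $A_{ac}$ with $c$ for $b$.  The blocks
$A_{cc}$ and $B$ meet one link each.  Apply Lemma~\ref{lem:glue}.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}[Reformulated Lehmer conjecture]\label{thm:main}
For every admissible signature $S$, the graph $N(S)$ has a Hamiltonian
cycle.
\end{theorem}

\begin{proof}
Use strong induction on the length.  If $S$ has a singleton, apply
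Theorem~\ref{thm:single}.  Otherwise apply Proposition~\ref{prop:two},
\ref{prop:three} or~\ref{prop:four}, according as the arity is $2$,
$3$, or at least $4$.
\end{proof}

\begin{remark}[The exceptions, and Lehmer's conjecture]\label{rem:lehmer}
For the two excluded families, $N(S)$ is known to have a Hamiltonian
path and no Hamiltonian cycle \cite{stach,v17}.  A Hamiltonian path or
cycle of $N(S)$ yields Lehmer's traversal of $G(S)$, with one spur for
each stutter \cite{v17}.  So Lehmer's original conjecture follows from
Theorem~\ref{thm:main} exactly as in \cite[\S8]{v26}.  We have not
reproved these facts, and the proof above does not use them.
\end{remark}

\section{Conclusion}

The reformulated conjecture follows from one direct construction, for
signatures with a singleton, and an induction that asks nothing of the
smaller cycles except that they exist.  Since the signatures with two
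or more odd multiplicities are included, the dependence on \cite{stach}
is removed, as proposed under future work in \cite{v26}.  We make no
claim about Stachowiak's more general results on posets.  Unlike the
proof in \cite{v26}, the present one has not been formalized.

\end{document}
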